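\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{A short proof of the uniqueness of stable sliding along intersecting discontinuity sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the regularization of a piecewise smooth system near the transverse intersection of two discontinuity sets. A theorem of Kaklamanos and Kristiansen says that no more than one sliding vector-field on the intersection is stable, and that a coexisting pair consists of a saddle and a focus/node/center. We prove this from a single observation. Two sliding vectors correspond to opposite corners of a rectangle in the plane of the interpolation parameters. Moving from one of these corners to the other exchanges the columns of the rescaled Jacobian matrix, up to a common sign, and so reverses the sign of its determinant. The proof needs no classification of the adjacent vector-fields, no normal form and no genericity assumption.
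\end{abstract}

\section{Introduction}

In a piecewise smooth (PWS) system, phase space is divided into regions, each carrying its own smooth vector-field. Motion within the boundary between two regions is described by Filippov's sliding vector-field \cite{Filippov}. Where two such boundaries cross, along a codimension-2 set $\Lambda$, four vector-fields meet, and tangency to $\Lambda$ no longer selects a single convex combination of them. A standard remedy is to allow only bilinear weights. This is the \emph{blending} of Alexander and Seidman \cite{AS} and the \emph{canopy} of Jeffrey \cite{Jeffrey}. The same weights appear when both discontinuities are regularized, and sliding vectors then correspond to equilibria of a planar layer problem, also known as the hidden dynamics \cite{GH}.

Even with bilinear weights, two sliding vectors can coexist. The main stability result of Kaklamanos and Kristiansen \cite[Theorem 3 and Proposition 10]{KK} is that one of them is then a saddle and the other a focus/node/center, so that stable sliding is unique. They project the canopy onto the plane normal to $\Lambda$ and sort the projections into convex, crossed and concave ones. They then argue, with the help of figures, that the doubly covered region consists of two sheets of opposite orientation.

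The closest other work, and the shortest earlier argument we know, is that of da Silva and Nunes \cite[Proposition 4.1]{SN}. Assuming that both components of the bilinear field have a nonzero mixed term, they write the nullclines as hyperbolas and compute the Jacobian determinant, which vanishes on the line through the two centers. They then state, without further argument, that this line separates the two equilibria. Zeros of bilinear fields are also studied in flow visualization, where Effenberger and Weiskopf \cite{EW} find their indices through a classification of edge colorings of the cell.

In this paper, we compare the two Jacobian matrices with each other directly. A bilinear map is affine along every side of an axis-parallel rectangle. If it vanishes at two opposite corners, its partial derivatives at both are therefore determined by its values at the remaining two corners, and these values enter in opposite orders. We do not have to solve for the equilibria, expand the determinant or locate the fold of the canopy. Only the definitions are taken from \cite{KK}. The existence criteria and the bifurcation results of that paper are separate statements, which we neither use nor reprove.

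Section~\ref{sec:prelim} introduces the PWS system and its regularization, and Section~\ref{sec:def} recalls the definitions of sliding and of its stability. The theorem is stated and proved in Section~\ref{sec:stab}. Section~\ref{sec:concl} contains some closing comments.

\section{Preliminaries}\label{sec:prelim}

We use local coordinates $\mathbf x=(x,y,z)\in\mathbb R^{n-2}\times\mathbb R\times\mathbb R$, $n\ge3$, in which the discontinuity sets are $\{y=0\}$ and $\{z=0\}$, so that $\Lambda=\{y=z=0\}$. Let $X_1,\dots,X_4$ be smooth vector-fields on the coordinate neighborhood. The PWS system is
\begin{equation}\label{eq:pws}
\dot{\mathbf x}=\begin{cases}
X_1(\mathbf x), & y>0,\ z>0,\\
X_2(\mathbf x), & y<0,\ z>0,\\
X_3(\mathbf x), & y<0,\ z<0,\\
X_4(\mathbf x), & y>0,\ z<0.
\end{cases}
\end{equation}
The bilinear interpolation of the four vector-fields is
\begin{equation}\label{eq:F}
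\begin{aligned}
F(\mathbf x;u,v)={}&\tfrac14(1+u)(1+v)X_1(\mathbf x)+\tfrac14(1-u)(1+v)X_2(\mathbf x)\\
&+\tfrac14(1-u)(1-v)X_3(\mathbf x)+\tfrac14(1+u)(1-v)X_4(\mathbf x).
\end{aligned}
\end{equation}

\begin{definition}\label{def:reg}
By a \textnormal{regularization function} we mean a $C^1$ function $\phi:\mathbb R\to[-1,1]$ that tends to $\pm1$ at $\pm\infty$ and satisfies $\phi'(s)>0$ whenever $|\phi(s)|<1$. Given two such functions $\psi$ and $\phi$, the \textnormal{regularization} of \eqref{eq:pws} is
\[
X_\varepsilon(\mathbf x)=F\big(\mathbf x;\psi(y/\varepsilon),\phi(z/\varepsilon)\big),\qquad \varepsilon>0 .
\]
\end{definition}

A regularization function takes each value in $(-1,1)$ exactly once. The additional smoothness at infinity required in \cite[Definition 3]{KK} will play no role.

\section{Sliding on $\Lambda$ and the layer problem}\label{sec:def}

Fix a point $(x,0,0)\in\Lambda$, and let $\tilde F(u,v)\in\mathbb R^2$ be the column vector formed by the $y$- and $z$-components of $F((x,0,0);u,v)$. We will use only one property of this map: \emph{$\tilde F$ is affine in each of its two variables when the other is held fixed.}

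Substituting $y=\varepsilon\hat y$, $z=\varepsilon\hat z$ into $\dot{\mathbf x}=X_\varepsilon(\mathbf x)$, passing to the fast time $t/\varepsilon$ and setting $\varepsilon=0$, we obtain $x'=0$ and the \emph{layer problem}
\begin{equation}\label{eq:layer}
\begin{pmatrix}\hat y'\\ \hat z'\end{pmatrix}=\tilde F\big(\psi(\hat y),\phi(\hat z)\big).
\end{equation}
Put
\[
Z=\{p\in(-1,1)^2 \mid \tilde F(p)=0\},\qquad d(p)=\det D\tilde F(p).
\]
Each $p=(u,v)\in Z$ determines an equilibrium $(\hat y_*,\hat z_*)=(\psi^{-1}(u),\phi^{-1}(v))$ of \eqref{eq:layer}, with Jacobian matrix
\[
\mathbf J(p)=D\tilde F(p)\,\operatorname{diag}\big(\psi'(\hat y_*),\phi'(\hat z_*)\big).
\]

\begin{definition}\label{def:slide}
\textnormal{(\cite[Definition 6 and Section 7]{KK})}
The \textnormal{sliding vectors} at $(x,0,0)$ are the vectors $F((x,0,0);p)$, counted once for each $p\in Z$. The sliding vector belonging to $p$ is \textnormal{stable} if both eigenvalues of $\mathbf J(p)$ have negative real part. It is of \textnormal{saddle type} if $\det\mathbf J(p)<0$, and of \textnormal{focus/node/center type} if $\det\mathbf J(p)>0$.
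\end{definition}

If $\det\mathbf J(p)=0$, we call the sliding vector \emph{degenerate}. Sliding vector-fields are obtained by letting $x$ vary, so it is enough to argue at one point of $\Lambda$. The diagonal factor in $\mathbf J(p)$ has positive determinant, and hence
\begin{equation}\label{eq:sign}
\operatorname{sgn}\det\mathbf J(p)=\operatorname{sgn}d(p).
\end{equation}
In particular, a stable sliding vector has $d(p)>0$.

\section{Uniqueness of stable sliding}\label{sec:stab}

The following statement contains Theorem 3 and Proposition 10 of \cite{KK}.

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_4$ and the regularization functions $\psi,\phi$ be arbitrary. At every point of $\Lambda$:
\begin{itemize}
\item[(i)] No more than one sliding vector is stable.
\item[(ii)] If $2\le\#Z<\infty$, then there are exactly two sliding vectors, one of saddle type and one of focus/node/center type. Which of them is the saddle does not depend on $\psi$ and $\phi$.
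\item[(iii)] If $Z$ is infinite, then every sliding vector is degenerate.
\end{itemize}
\end{theorem}

\subsection{The rectangle spanned by two zeros}

\begin{proposition}\label{prop:swap}
If $p$ and $q$ are distinct points of $Z$, then $d(q)=-d(p)$.
\end{proposition}

\begin{proof}
Write $p=(u,v)$ and $q=(u+h,v+k)$, and let
\[
a=\tilde F(u+h,v),\qquad b=\tilde F(u,v+k)
\]
be the values at the other two corners of the rectangle. Since $\tilde F$ is affine along each side and vanishes at $p$ and $q$,
\begin{equation}\label{eq:swap}
\begin{aligned}
h\,\partial_u\tilde F(p)&=a, &\qquad k\,\partial_v\tilde F(p)&=b,\\
h\,\partial_u\tilde F(q)&=-b, &\qquad k\,\partial_v\tilde F(q)&=-a.
\end{aligned}
\end{equation}
Thus $hk\,d(q)=\det(b\ \,a)=-\det(a\ \,b)=-hk\,d(p)$, which is the claim if $hk\ne0$. If $hk=0$, then every corner is $p$ or $q$, so $a=b=0$. As $(h,k)\neq(0,0)$, \eqref{eq:swap} then shows that $D\tilde F(p)$ and $D\tilde F(q)$ each have a zero column, and $d(p)=d(q)=0$.
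\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i) and (iii)]
Two stable sliding vectors would give $d(p)>0$ and $d(q)>0$, contrary to Proposition~\ref{prop:swap}. This proves (i). Any three distinct points $p,q,r\in Z$ satisfy $d(p)=-d(q)=d(r)=-d(p)$. Hence
\begin{equation}\label{eq:three}
\#Z\ge3\quad\Longrightarrow\quad d=0\ \text{on } Z,
\end{equation}
and (iii) follows from \eqref{eq:sign}.
\end{proof}

\subsection{A pair of sliding vectors is nondegenerate}

For (ii), it remains to exclude that both determinants are zero.

\begin{proposition}\label{prop:isolated}
If $\#Z\ge2$ and $p$ is an isolated point of $Z$, then $d(p)\ne0$.
\end{proposition}

\begin{proof}
Choose $q\in Z\setminus\{p\}$ and keep the notation above. We have $hk\neq0$, since otherwise $\tilde F$ would be affine, and hence zero, on the segment from $p$ to $q$. Moreover,
\[
\tilde F(u+sh,v+tk)=s(1-t)\,a+(1-s)t\,b ,
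\]
because both sides are affine in each of $s$ and $t$ and agree for $s,t\in\{0,1\}$. Suppose that $d(p)=0$. By \eqref{eq:swap}, $\xi a+\eta b=0$ for some $(\xi,\eta)\ne(0,0)$, which we may scale to be arbitrarily small. For $s=\xi/(1+\xi)$ and $t=\eta/(1+\eta)$, the right hand side above equals
\[
\frac{\xi a+\eta b}{(1+\xi)(1+\eta)}=0 .
\]
This gives points of $Z\setminus\{p\}$ arbitrarily close to $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
All points of the finite set $Z$ are isolated, so $d$ is nowhere zero on $Z$ by Proposition~\ref{prop:isolated}. Then $\#Z=2$ by \eqref{eq:three}, and the two values of $d$ have opposite signs by Proposition~\ref{prop:swap}. By \eqref{eq:sign} these signs determine the types, and neither $Z$ nor $d$ involves $\psi$ or $\phi$.
\end{proof}

\subsection{A consequence and an example}

The proof of the theorem is now complete. The same two propositions show that uniqueness persists if nonhyperbolic attractors are also counted as stable.

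\begin{corollary}
At most one point of $Z$ gives an asymptotically stable equilibrium of \eqref{eq:layer}.
\end{corollary}

\begin{proof}
Suppose that two points do. Asymptotically stable equilibria are isolated, so both points are isolated in $Z$. By Propositions~\ref{prop:swap} and~\ref{prop:isolated}, one of them has $d<0$. The corresponding equilibrium is a hyperbolic saddle, which is unstable.
\end{proof}

As an example, let the $yz$-components of $X_1,\dots,X_4$ be $(0,3)$, $(2,-5)$, $(0,3)$ and $(-2,-5)$. Then
\[
\tilde F(u,v)=\begin{pmatrix}v-u\\4uv-1\end{pmatrix},\qquad
Z=\big\{\pm(\tfrac12,\tfrac12)\big\},\qquad d(u,v)=-4(u+v).
\]
The point $(\frac12,\frac12)$ gives a saddle. At $(-\frac12,-\frac12)$ we have $d=4$ and $\operatorname{tr}\mathbf J=-\psi'(\hat y_*)-2\phi'(\hat z_*)<0$, so this sliding vector is stable for every regularization. The first component of $\tilde F$ has no mixed term, so the normal form of \cite{SN} is not available. Also, two vertices of the projected quadrilateral coincide, which places it outside the three classes of \cite[Definition 8]{KK}. Such configurations need no separate treatment in our proof.

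\begin{remark}
The idea of comparing two points in one fiber of a quadratic map is classical. The proof of Wang's theorem on the quadratic Jacobian conjecture presented in \cite{BCW} uses the fact that the derivative is singular at the midpoint of two such points. Combined with the computation that $d$ is an affine function, this fact gives another route to Proposition~\ref{prop:swap}, and it explains the separation stated in \cite{SN} once $d$ is known to be nonzero at the equilibria. The relations \eqref{eq:swap} make both of these steps unnecessary, and they lead to the nonvanishing of $d$ as well.
\end{remark}

\section{Conclusion}\label{sec:concl}

We have derived the uniqueness of stable sliding, and the pairing of a saddle with a focus/node/center, from the exchange of columns in \eqref{eq:swap}. The argument holds in every dimension $n\ge 3$ and allows the $X_i$ to depend on all variables. The regularization functions enter only through the positive diagonal factor in $\mathbf J$. This factor can affect whether the focus/node/center attracts, as discussed in \cite{KK,SN}, but it cannot change which member of the pair is the saddle.

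The restriction to two discontinuity sets is essential. With three, the interpolation is trilinear, and we may take
\[
\tilde F(u,v,w)=\big(w-u,\ w-v,\ w(1-4uv)\big)^T .
\]
At both zeros $\pm(\frac12,\frac12,\frac12)$, the matrix $D\tilde F$ has characteristic polynomial $(\lambda+1)(\lambda^2+\lambda+2)$. If all three regularization functions are $\tanh$, then $\mathbf J=\frac34D\tilde F$ at these points, and both sliding vectors are stable.

\end{document}
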